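# Grids of rings of integers: power saving, the sharp threshold, and joint limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yifrach attached a grid to a number field $K$ and a hyperplane $E\subset K\otimes\mathbb R$. He proved that in degrees 3, 4 and 5 these grids equidistribute, for every fixed $E$ with one exception. We prove an asymptotic formula with an explicit power saving. It is uniform in $E$, holds jointly for any number of hyperplanes, and allows local conditions. It gives the exact rate at which $E$ may approach the exceptional hyperplane, the limit laws at that threshold, all joint limit laws for fixed hyperplanes, and the exceptional limit with explicit weights. We also prove fibrewise equidistribution in every degree for fields defined by binary forms.

## 1. Introduction

### 1.1 Grids

Fix $n\ge3$ and $A=\mathbb R^r\times\mathbb C^s$ with $r+2s=n$. Put
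$$m=n-1,\qquad H=\ker(\operatorname{Tr}:A\to\mathbb R),\qquad \pi(x)=x-\tfrac1n\operatorname{Tr}x .$$
Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$.

A *marked field* is a number field $K\subset A$ of degree $n$ that spans $A$ over $\mathbb R$. Each isomorphism class of $S_n$-fields of signature $(r,s)$ gives $|\operatorname{Aut}A|$ marked fields. Counting marked fields thus averages over the labellings of the embeddings.

Normalize volume on $H$ so that $\pi(\mathcal O_K)$ always has covolume $|D_K|^{1/2}$. Set
$$\rho_K=|D_K|^{1/(2m)},\qquad L_K=\rho_K^{-1}\pi(\mathcal O_K)\cong\mathcal O_K/\mathbb Z .$$
Then $L_K$ lies in the space $\mathcal X$ of unimodular lattices in $H$. Let
$$Y_l=\{(L,\chi_1,\dots,\chi_l):L\in\mathcal X,\ \chi_i\in\operatorname{Hom}(L,\mathbb T)\},$$
with Haar probability measure $\mathsf P_{\rm Haar}$. Since $\operatorname{Hom}(L,\mathbb T)=H^*/L^*$, the space $Y_1$ is the space of grids.

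The hyperplanes complementary to $\mathbb R1$ are the kernels $E_\xi$ of the functionals $\lambda_\xi=\frac1n\operatorname{Tr}+\xi\circ\pi$, with $\xi\in H^*$. Modulo 1, $\lambda_\xi$ is a character of $\mathcal O_K/\mathbb Z$. On $L_K$ it equals $\tau_K+\rho_K\xi$, where $\tau_K=\frac1n\operatorname{Tr}\bmod1$. If $\operatorname{Tr}\mathcal O_K=t_K\mathbb Z$, then $\tau_K$ has order $n/t_K$. For $\xi=(\xi_1,\dots,\xi_l)\in(H^*)^l$ define
$$y_\xi(K)=(L_K,\ \tau_K+\rho_K\xi_1,\ \dots,\ \tau_K+\rho_K\xi_l)\in Y_l .$$

For $l=1$ this is Yifrach's grid. His lattice $q_E(K)$ is obtained from $\mathcal O_K$ by dilating $\mathbb R1$ and $E=E_\xi$ separately. In the coordinates $(\lambda_\xi,\pi):A\to\mathbb R\times H$ it is, up to fixed scalings of the two factors,
$$\{(z,y):y\in L_K,\ z\equiv(\tau_K+\rho_K\xi)(y)\bmod 1\}.$$

### 1.2 Previous results

Terr [T] for $n=3$, and Bhargava and Harron [BH] for $n=3,4,5$, proved that the shapes of the $L_K$ equidistribute in each signature. Hough [H1, H2] obtained power savings for cuspidal test functions in degrees 3 and 4. Hough and Lee [HL] studied lower order terms in degree 3. These results concern lattices and do not see the fibres of $Y_l\to\mathcal X$.

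For grids, the best results I know are Yifrach's [Y], for $n=3,4,5$ and one fixed hyperplane.

* Apart from one exceptional hyperplane, the grids equidistribute. No rate is given.
* For the exceptional hyperplane, the limit is a combination of restrictions of homogeneous measures on torsion grids. The coefficients are not evaluated.

In [Y] the exceptional hyperplane is written $1^\perp$. The results below show that it is $H$. In mixed signature, $1^\perp$ must therefore be taken for the inner product that gives complex places weight 2.

### 1.3 New results

Let $n\in\{3,4,5\}$ and use the following constants.

| $n$ | $d$ | $\nu$ | $\delta_n$ |
|---|---|---|---|
| 3 | 4 | 1 | $1/24$ |
| 4 | 12 | 2 | $1/72$ |
| 5 | 40 | 5 | $1/1200$ |

At finitely many primes $p$, possibly none, prescribe a nonempty set of allowed étale algebras $K\otimes\mathbb Q_p$. Let $\mathcal F(X)$ be the set of marked $S_n$-fields that satisfy these conditions and have $|D_K|\le X$. It is known that $|\mathcal F(X)|\sim cX$ with $c>0$, and that the fields with $t_K=t$ have a limiting proportion $w_t$ (see [B5, B6]).

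We compare the fields with a random model. Choose independently:

* a Haar-random $L\in\mathcal X$;
* a divisor $t$ of $n$, with probability $w_t$;
* a uniform $u\in[0,1]$.

Then choose $\tau$ uniformly among the characters of $L$ of order $n/t$. For $\eta\in(H^*)^l$, let $\mathsf P_\eta$ be the law of
$$(L,\ \tau+u^{1/(2m)}\eta_1,\ \dots,\ \tau+u^{1/(2m)}\eta_l).$$

**Theorem 1.** Let $l\ge1$ and $k\ge3$ be integers, and let $f\in C_c^\infty(Y_l)$. For all $X\ge1$ and all $\xi\in(H^*)^l$,
$$\frac1{cX}\sum_{K\in\mathcal F(X)}f(y_\xi(K))=\int f\,d\mathsf P_{X^{1/(2m)}\xi}+O\Big(\|f\|_{C^{lm+3}}\,X^\varepsilon\big(X^{-1/d}+\|\xi\|X^{(\nu-k)/d}\big)^{\frac1{k(k-1)}}\Big).$$
The constant depends only on $l,k,\varepsilon$, the family, and a compact set containing the support of $f$.

There is no Diophantine condition on $\xi$. For bounded $\xi$, taking $k=3,3,6$ for $n=3,4,5$ gives the error $O(X^{-\delta_n+\varepsilon})$. Without local conditions one may then replace $cX$ by $|\mathcal F(X)|$, because that count is known with the larger savings $1/8$, $1/24$, $1/400$ [BBP, ST].

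**Corollary 2 (rate and sharp threshold).** Let $l=1$ and fix $B>0$.

(a) For $f\in C_c^\infty(Y_1)$ and $0<\|\xi\|\le B$,
$$\frac1{cX}\sum_{K\in\mathcal F(X)}f(y_\xi(K))=\int f\,d\mathsf P_{\rm Haar}+O_{f,B,\varepsilon}\big(X^{-\delta_n+\varepsilon}+\|\xi\|^{-1}X^{-1/(2m)}\big).$$

(b) Let $\xi_X$ vary with $\|\xi_X\|\le X^B$. The grids $y_{\xi_X}(K)$, $K\in\mathcal F(X)$, equidistribute **if and only if** $X^{1/(2m)}\|\xi_X\|\to\infty$. If $X^{1/(2m)}\xi_X\to\eta$, their limit law is $\mathsf P_\eta$, which is singular with respect to Haar measure.

**Corollary 3 (joint laws).** Fix $\xi\in(H^*)^l$. Let $\mathbb T_\xi\subset\mathbb T^l$ be the annihilator of $\{z\in\mathbb Z^l:\sum z_i\xi_i=0\}$. The limit law of $y_\xi(K)$ is that of $(L,(\tau,\dots,\tau)+\zeta)$, where $(L,\tau)$ is as in the model and $\zeta$ is Haar-random in $\operatorname{Hom}(L,\mathbb T_\xi)$. In particular, the $l$ grids jointly equidistribute in $Y_l$ if and only if $\xi_1,\dots,\xi_l$ are linearly independent over $\mathbb Q$.

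For example, in the totally real case one may take the $\lambda_{\xi_i}$ to be $n-1$ of the real embeddings. Their reductions modulo 1 are then asymptotically independent uniform characters of $\mathcal O_K/\mathbb Z$.

**Corollary 4 (the exceptional hyperplane).** For $l=1$ and $\xi=0$, the limit is $\sum_{t\mid n}w_t\mathsf Q_{n/t}$, with error $O_f(X^{-\delta_n+\varepsilon})$. Here $\mathsf Q_j$ is the invariant probability measure on grids of exact order $j$. Without local conditions, in every signature, the limits for $n=3,4,5$ are respectively
$$\tfrac{12}{13}\mathsf Q_3+\tfrac1{13}\mathsf Q_1,\qquad \tfrac{14}{17}\mathsf Q_4+\tfrac{11}{68}\mathsf Q_2+\tfrac1{68}\mathsf Q_1,\qquad \tfrac{810}{811}\mathsf Q_5+\tfrac1{811}\mathsf Q_1 .$$

Theorem 8 in §7 gives joint equidistribution in the fibres in every degree, for fields defined by binary forms ordered by height. No claim is made about the discriminant ordering for $n\ge6$, or about optimality of $\delta_n$.

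Reducing the problem to the distribution modulo 1 of homogeneous functions is Yifrach's idea. The averaging method is Bhargava's [B3, B4], and the sieve follows [BBP, ST]. The main new ingredient is Proposition 5. It shows that, for every order $j\ne2$, the $j$-th derivative of every nonzero phase is nonzero at every point. We deduce this from the square-root branching along the discriminant locus.

## 2. The parametrizations

For $n=3,4,5$, let $V$ be the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating $5\times5$ matrices. Then $\dim V=d=2m\nu$. Put $m'=1,2,5$ respectively, $G=\mathrm{SL}_m\times\mathrm{SL}_{m'}$, and $\Gamma=G(\mathbb Z)$.

We use the following known facts. See [BST] for $n=3$, [B1, B3] for $n=4$, [B2, B4] for $n=5$, and [SK, WY] for the theory over fields.

**(F1)** Each $v\in V$ defines a commutative ring $R(v)$ with basis $1,\alpha_1,\dots,\alpha_m$, whose structure constants are integer polynomials in $v$. For a nonzero scalar $t$ and $g=(g_1,g_2)\in G$, over $\mathbb R$ or $\mathbb C$, there is an isomorphism $R(tgv)\to R(v)$ sending $\alpha_i$ to $t^\nu\sum_j(g_1)_{ij}\alpha_j$ modulo scalars.

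**(F2)** The discriminant $\Delta(v)$ of $R(v)$ is an absolutely irreducible $G$-invariant form of degree $d$. The group $\mathbb C^\times\times G(\mathbb C)$ is transitive on $\{\Delta\ne0\}$, with finite stabilizers.

Call $v\in V(\mathbb Z)$ *generic* if $R(v)$ is an order in an $S_n$-field.

**(F3)** For an $S_n$-field $K$, the $v$ with $R(v)\cong\mathcal O_K$ form one orbit of $\mathrm{GL}_m(\mathbb Z)\times\mathrm{GL}_{m'}(\mathbb Z)$. Since $\operatorname{Aut}K=1$, the image of this group in $\mathrm{GL}(V)$ acts freely on that orbit.

**(F4)** For squarefree $q$, let $W_q$ be the set of $v$ with $R(v)$ nonmaximal at every $p\mid q$. It is defined modulo $q^2$ and has density $O(q^{-2+\varepsilon})$. It contains $O(Xq^{-2+\varepsilon})$ generic orbits with $|\Delta|\le X$ ([BBP] for $n=3,4$; [ST, §4] for $n=5$). The condition that $R(v)\otimes\mathbb Z_p$ be the maximal order of a given étale algebra is defined modulo a power of $p$.

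**(F5)** For each cycle type in $S_n$ and all large $p$, a proportion $\gg1$ of the $v\in V(\mathbb F_p)$ have $R(v)$ étale of that splitting type.

**(F6)** Let $n=5$ and $\Delta(v)\neq0$, and view $v$ as an alternating matrix of linear forms in four variables. Its five $4\times4$ sub-Pfaffians are linearly independent and cut out five points in general position in $\mathbb P^3$. For rational $v$, Galois permutes these points as it permutes the embeddings of $R(v)$.

Let $\tilde V$ be the set of pairs $x=(v,\iota)$, where $v\in V(\mathbb R)$ and $\iota:R(v)\to A$ is an isomorphism. It is a finite cover of an open subset of $V(\mathbb R)$. It inherits local linear coordinates, and the Lebesgue measure for which $V(\mathbb Z)$ has covolume 1.

Put $\mathcal M=\operatorname{Hom}(\mathbb R^m,H)$. Let $b(x)\in\mathcal M$ send the $i$-th basis vector to $\pi\iota(\alpha_i)$. By (F1),
$$b(tgx)=t^\nu b(x)g_1^{\mathsf T},\qquad |\det b|=|\Delta|^{1/2}.\tag{1}$$
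Write $\bar b=|\det b|^{-1/m}b$. It lies in $\mathcal B=\{\beta\in\mathcal M:|\det\beta|=1\}$.

A function $f$ on $Y_l$ lifts to $\mathcal B\times(\mathbb T^m)^l$ through $L=\beta\mathbb Z^m$ and $\theta_i=\chi_i\circ\beta$. We expand it as
$$f(\beta,\theta)=\sum_{a\in(\mathbb Z^m)^l}f_a(\beta)\,e\Big(\sum_i\theta_i\cdot a_i\Big).\tag{2}$$
On compact subsets of $\mathcal B$ we have $\sum_a(1+\|a\|)\|f_a\|_{C^1}\ll\|f\|_{C^{lm+3}}$.

## 3. Nondegeneracy of the phases

**Proposition 5.** Let $j=1$ or $j\ge3$. At every $x\in\tilde V$, the directional derivatives $\partial_h^jb(x)$, $h\in V(\mathbb R)$, span $\mathcal M$.

*Proof.* For $j=1$, differentiate (1). Now let $j\ge3$. A polynomial in $h$ that vanishes for real $h$ vanishes identically, so we may complexify.

Identify $A\otimes\mathbb C$ with $\mathbb C^n$. The pairs $(v,\iota:R(v)\cong\mathbb C^n)$ form an $S_n$-cover $\tilde V_{\mathbb C}$ of $\{\Delta\ne0\}$. On it $b$ is holomorphic, and $(\det b)^2$ is a nonzero constant times $\Delta$. Put
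$$\mathcal E(x)=\operatorname{span}\{\partial_h^jb(x)\,b(x)^{-1}:h\in V(\mathbb C)\}\subset\operatorname{End}(H_{\mathbb C}).$$
We must show that $\mathcal E(x)=\operatorname{End}(H_{\mathbb C})$.

*Step 1: a local form for $b$.* By (F2) there is $v_*$ with $\Delta(v_*)=0$ and $d\Delta(v_*)\ne0$. Take a polydisc $U$ about $v_*$ in which $\Delta$ is a coordinate, and a branch of $b$ on $U\setminus\{\Delta=0\}$. Going once around the divisor changes $b$ to $\sigma b$ for some $\sigma\in S_n$. The branch is bounded, since the coordinates of $\iota(\alpha_i)$ are roots of monic polynomials with bounded coefficients.

For $0\le\vartheta<1$, let $\Pi_\vartheta$ be the projection onto the $e(\vartheta)$-eigenspace of $\sigma$. Then $\Delta^{-\vartheta}\Pi_\vartheta b$ is single-valued and $O(|\Delta|^{-\vartheta})$, so it extends holomorphically to $U$. Hence
$$b=\Big(\sum_\vartheta\Delta^\vartheta\Pi_\vartheta\Big)P$$
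with $P$ holomorphic on $U$.

If $\sigma$ has $z$ cycles, taking determinants gives $\mathrm{const}\cdot\Delta=\Delta^{n-z}(\det P)^2$. Comparing orders of vanishing shows that $\sigma$ is a transposition and that $P$ is invertible on $U$. With $\Pi=(1-\sigma)/2$ and $\Pi'=1-\Pi$, we get
$$b=(\Pi'+\Delta^{1/2}\Pi)P.\tag{3}$$

*Step 2: $\mathcal E$ is constant.* The Galois group of $R(v)$ over the function field $\mathbb Q(V)$ is $S_n$, because some specializations have group $S_n$. The monodromy group of the cover is a normal subgroup of it. It contains a transposition by Step 1, so it is $S_n$.

Thus $\tilde V_{\mathbb C}$ is connected. The orbits of $\mathbb C^\times\times G(\mathbb C)$ on it are open, so there is only one. By (1) and the linearity of the action on $V$, the space $\mathcal E(x)=\mathcal E$ is independent of $x$. Relabelling the embeddings conjugates $\mathcal E(x)$, so $\mathcal E$ is stable under conjugation by $S_n$.

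*Step 3: approaching the divisor.* Choose $h$ with $d\Delta(v_*)h\ne0$. Restrict to the line $v_*+uh$, with $u\to0^+$. The function $\varsigma=\Delta^{1/2}$ satisfies $\varsigma^{(i)}\sim c_iu^{1/2-i}$ with $c_i\ne0$. The matrices $Q_i=P^{(i)}P^{-1}$ are holomorphic at $u=0$, and $Q_0=1$. By (3), $\mathcal E$ contains
$$Z=b^{(j)}b^{-1}=\Big(\Pi'Q_j+\sum_{i=0}^j\binom ji\varsigma^{(j-i)}\Pi Q_i\Big)(\Pi'+\varsigma^{-1}\Pi).$$
The term $i=0$ is $\varsigma^{(j)}\varsigma^{-1}\Pi$, of exact order $u^{-j}$. All other terms are $O(u^{1-j})$. Since $\mathcal E$ is closed, $\Pi\in\mathcal E$.

The space $\mathcal E$ also contains $\frac12(Z-\sigma Z\sigma)=\Pi Z\Pi'+\Pi'Z\Pi$. Here
$$\Pi Z\Pi'=j\varsigma^{(j-1)}\Pi Q_1\Pi'+O(u^{5/2-j}),\qquad \Pi'Z\Pi=O(u^{-1/2}).$$
Divide by $\varsigma^{(j-1)}$, which has exact order $u^{3/2-j}$, and let $u\to0$. Since $j\ge3$, we obtain
$$\Pi\,(\partial_hP)(v_*)P(v_*)^{-1}\,\Pi'\in\mathcal E.\tag{4}$$
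This expression is linear in $h$, so (4) holds for every $h\in V(\mathbb C)$.

*Step 4: conclusion.* Let $\mathfrak a\in\mathfrak{sl}_m$. Since $\Delta$ is $G$-invariant, (1) and (3) give $(\partial_{\mathfrak av}P)(v)=P(v)\mathfrak a^{\mathsf T}$. This holds off the divisor, and hence at $v_*$ by continuity.

Taking $h=\mathfrak av_*$ in (4) shows that $\mathcal E$ contains
$$\Pi\,\mathfrak{sl}(H_{\mathbb C})\,\Pi'=\Pi\operatorname{End}(H_{\mathbb C})\,\Pi'.$$
It also contains the rank one projection $\Pi$. So it contains every endomorphism with image in the root line $\Pi H_{\mathbb C}$. The $S_n$-translates of that line span $H_{\mathbb C}$, and therefore $\mathcal E=\operatorname{End}(H_{\mathbb C})$. ∎

## 4. Exponential sums

Let $\psi$ be smooth and real on an interval $J$ of length $O(N)$, with $|\psi^{(j)}|\asymp\lambda$. We use the following bounds for $\Sigma=\sum_{t\in J\cap\mathbb Z}e(\psi(t))$.

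* **(D1)** If $j=1$, $|\psi'|\le\frac12$ and $\psi''\ll\lambda/N$, then $\Sigma\ll\lambda^{-1}$.
* **(D2)** If $j=2$, then $\Sigma\ll N\lambda^{1/2}+\lambda^{-1/2}$.
* **(D3)** If $j=3$, then $\Sigma\ll N\lambda^{1/6}+N^{1/2}\lambda^{-1/6}$.
* **(D4)** If $j\ge3$, then $\Sigma\ll N^{1+\varepsilon}(\lambda+N^{-1}+N^{-2}\lambda^{-2/j})^{1/(j(j-1))}$.

The bounds (D2) and (D3) are van der Corput's, and (D4) is Heath-Brown's; see [HB, (1) and Theorem 1]. The bound (D1) is the Kusmin–Landau argument. Write
$$e(\psi(t))=\gamma_t\big(e(\psi(t+1))-e(\psi(t))\big),\qquad \gamma_t=\big(e(\psi(t+1)-\psi(t))-1\big)^{-1}.$$
Then sum by parts, using $\gamma_t\ll\lambda^{-1}$ and $\gamma_{t+1}-\gamma_t\ll(\lambda N)^{-1}$.

From now on fix $k\ge3$ and put $\kappa=1/(k(k-1))\le1/6$.

**Proposition 6.** Let $\Omega\subset\tilde V$ be compact. Let $W=W_0\mathbf 1_{|\Delta|\in I}$, where $I$ is an interval and $W_0\in C^1$ is supported in $\Omega$. Let $\Lambda\subset V(\mathbb R)$ be a coset of a lattice $\Lambda_0$ that has a fundamental parallelepiped of diameter at most $1/N$, where $N\ge1$. Then for every $C\in\mathcal M^*$,
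$$\operatorname{covol}(\Lambda_0)\sum_{x=(v,\iota),\ v\in\Lambda}W(x)e(C(b(x)))-\int_{\tilde V}W\,e(C\circ b)\ \ll_{\Omega,k,\varepsilon}\ \|W_0\|_{C^1}N^\varepsilon\big(N^{-1}+\|C\|N^{-k}\big)^\kappa .$$

*Proof.* We may assume that $\|W_0\|_{C^1}=1$ and that $N$ is large. Put $F=\|C\|$.

Euler's identity gives $d\Delta\ne0$ on $\Omega$. So the cells that meet $\Omega$ and a given level set of $|\Delta|$ have total volume $O(1/N)$. Viewing the sum as a Riemann sum therefore gives the error $O((1+F)/N)$. This suffices when $F\le N^{1/2}$.

Let $F>N^{1/2}$ and $\phi=F^{-1}C\circ b$. By Proposition 5 and compactness, there is $c_0\in(0,\frac12)$, depending only on $\Omega$ and $k$, with the following property. For each $x_0\in\Omega$ and $j\in\{1,3,4,\dots,k\}$ there is a unit vector $h_0$ such that
$$|\partial_h^j\phi(x)|\ge c_0\qquad\text{whenever }|x-x_0|\le c_0,\ |h-h_0|\le c_0.\tag{5}$$
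By a fixed partition of unity, we may assume that $W_0$ is supported in one such ball. We regard it as a ball in $V(\mathbb R)$. The derivatives of $\phi$ of order at most $k$ are $O(1)$ there.

Since $\Delta$ is a polynomial, $W$ has total variation $O(1)$ on every line. Integration by parts in the direction given by (5) for $j=1$ shows that the integral is $O(1/F)$. This is acceptable, and it remains to bound the sum.

Take $j$ as specified below. The lattice $c_0N\Lambda_0$ contains a vector $h$ with $|h-h_0|\le c_0$. Split $\Lambda$ into progressions with common difference $h/(c_0N)$.

A progression that meets the ball has $O(N)$ points in it, and $\gg N$ points in the doubled ball. The doubled ball contains $O(1/\operatorname{covol}\Lambda_0)$ points of $\Lambda$. Hence $O(1/(N\operatorname{covol}\Lambda_0))$ progressions meet the ball.

On each of them, the phase $\psi(t)=F\phi(x+th/(c_0N))$ satisfies $|\psi^{(j)}|\asymp\lambda:=FN^{-j}$. By partial summation it suffices to prove, on every subinterval inside the ball, that
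$$\Sigma\ll N^{1+\varepsilon}(N^{-1}+FN^{-k})^\kappa .$$
Let $c'>0$ be a small constant. There are three cases.

1. Suppose $F\le c'N$. Take $j=1$. Then (D1) gives $\Sigma\ll N/F\le N^{1/2}$.
2. Suppose $c'N<F\le N^2$, or $k=3$ and $F>N^2$. Take $j=3$. Then (D3) gives $\Sigma\ll N(FN^{-3}+F^{-1})^{1/6}$, which suffices.
3. Suppose $k\ge4$ and $F>N^2$. Take the largest $j\le k$ with $F>N^{j-2}$. Then $j\ge4$ and $\lambda>N^{-2}$, so $N^{-2}\lambda^{-2/j}\le N^{-1}$. Thus (D4) gives $\Sigma\ll N^{1+\varepsilon}(\lambda+N^{-1})^{1/(j(j-1))}$. If $j=k$, this is the required bound. If $j<k$, then $\lambda\le N^{-1}$ and it is stronger. ∎

## 5. Proof of Theorem 1

Normalize $\|f\|_{C^{lm+3}}=1$. For large $T$ we estimate
$$\mathcal S(T)=\sum_{K\in\mathcal F(T^d)\setminus\mathcal F(T^d/2)}f(y_\xi(K)).$$

### 5.1 Averaging

Let $\mathcal D$ be a fundamental domain for $\Gamma\backslash G(\mathbb R)$ inside a product of Siegel sets. Give it Haar measure 1.

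The group $\mathbb R_{>0}\times G(\mathbb R)$ has finitely many orbits on $\tilde V$, all open and with finite stabilizers. So there is a smooth, scale-invariant $\omega\ge0$ on $\tilde V$, with compact support modulo scaling, such that $\int_{G(\mathbb R)}\omega(g^{-1}x)\,dg$ is a positive constant.

By (F3), each marked $S_n$-field corresponds to the same number of $\Gamma$-orbits on $\tilde V$, all with the same stabilizer. After rescaling $\omega$, unfolding gives
$$\int_{\mathcal D}\ \sum_{v\in V(\mathbb Z),\ \iota(R(v))=\mathcal O_K}\omega(g^{-1}x)\,dg=1$$
for every marked $S_n$-field $K$. The same integral with the sum taken over any one $\Gamma$-orbit is $O(1)$.

Let $S$ consist of the primes that divide $n$ or carry a local condition. For $\tau\in(\frac1n\mathbb Z/\mathbb Z)^m$, let $U_\tau$ be the set of $v\in V(\mathbb Z)$ such that:

* $(\frac1n\operatorname{Tr}\alpha_i)_i\equiv\tau$;
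* $R(v)$ is maximal and of an allowed type at each $p\in S$.

This set is periodic modulo a fixed integer $M$ whose prime factors lie in $S$. Define
$$f^\tau(x)=\mathbf 1_{T^d/2<|\Delta(x)|\le T^d}\ f\big(\bar b(x),(\tau+\xi_i\circ b(x))_{i\le l}\big).$$
With $q$ running over squarefree integers prime to $S$, inclusion–exclusion gives
$$\mathcal S(T)=\sum_\tau\sum_q\mu(q)\int_{\mathcal D}\ \sum_{\substack{x=(v,\iota)\\ v\in U_\tau\cap W_q\ \rm generic}}\omega(g^{-1}x)f^\tau(x)\,dg.\tag{6}$$

In a nonzero term, $x=Tgz$ with $z$ in a fixed compact set. Moreover the lattice $\bar b(z)g_1^{\mathsf T}\mathbb Z^m$ lies in a fixed compact subset of $\mathcal X$. Since $g_1$ lies in a Siegel set, it is bounded. Let $\mathcal D'$ be the part of $\mathcal D$ where $g_1$ obeys this bound.

### 5.2 The remaining cusp

Let $\operatorname{ht}(g)\ge1$ be the operator norm of $g^{-1}$ on $V(\mathbb R)$.

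**Lemma 7.** Let $\Omega\subset V(\mathbb R)$ be bounded, $g\in\mathcal D'$ and $T\ge1$.

1. The function $\operatorname{ht}$ is integrable on $\mathcal D'$. For $n=5$, so is $\operatorname{ht}^4$.
2. The number of generic points in $Tg\Omega$ is $O(T^d)$ for $n\le4$, and $O(T^d(1+\operatorname{ht}(g)/T)^4)$ for $n=5$.
3. If $\operatorname{ht}(g)\le T$, the number of nongeneric integer points in $Tg\Omega$ with $\Delta\ne0$ is $O(T^d(\operatorname{ht}(g)/T)^{1/3})$.

*Proof.* For $n=3$ the set $\mathcal D'$ is bounded, so parts 1 and 2 are clear. Otherwise $g$ is $\operatorname{diag}(t_1,\dots,t_{m'})\in\mathrm{SL}_{m'}$ multiplied on the right by a bounded element, with $y_i=t_{i+1}/t_i\gg1$. Haar measure in these variables is $\prod_i y_i^{-i(m'-i)}\,dy_i/y_i$.

Let $n=4$. Then $\operatorname{ht}\asymp y_1^{1/2}$ and the density is $y_1^{-1}$, which gives part 1. The coefficients of the two quadratic forms are $O(Tt_1)$ and $O(Tt_2)$. If $Tt_1$ is small, the first form vanishes and $\Delta=0$. Otherwise all sides of the box are $\gg1$, and it has $O(T^{12})$ integer points.

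Let $n=5$. Then
$$\operatorname{ht}\asymp(t_1t_2)^{-1}=y_1^{3/5}y_2^{6/5}y_3^{4/5}y_4^{2/5},$$
and the density is $y_1^{-4}y_2^{-6}y_3^{-6}y_4^{-4}$. This gives part 1.

The entry $v_{ij}$ is a linear form with four coefficients of size $O(Tt_it_j)$. If $Tt_1t_3$ is small, then $v_{12}=v_{13}=0$, and one sub-Pfaffian equals $v_{14}v_{23}$. The five points of (F6) then lie on two rational planes. If $v$ were generic, Galois transitivity would put all five on one plane, contrary to (F6).

So we may assume $Tt_1t_3\gg1$. Then all sides of the box are $\gg1$, except possibly the four belonging to $v_{12}$. The count is $O(T^{40}(1+(Tt_1t_2)^{-1})^4)$, which gives part 2.

For part 3, the Galois group of a nongeneric $v$ is a proper subgroup of $S_n$, so it misses some cycle type. By (F5), the points that miss a given type avoid a positive proportion of the classes modulo every large prime. By the large sieve [S2, Ch. 12], any cube of side $N\ge1$ contains $O(N^{d-1/2}\log2N)$ of them.

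Tile $V(\mathbb R)$ by cubes of side $N=T/\operatorname{ht}(g)$. Those that meet $Tg\Omega$ lie in $Tg\Omega'$ for a fixed bounded $\Omega'$. So there are $O((T/N)^d)$ of them, and part 3 follows. ∎

Put $Q=T^{1/4}$. We make three changes to (6), each at a cost of $O(T^{d-1/4+\varepsilon})$.

* Discard $q>Q$, using (F4). The remaining weight $\sum_{q\le Q}\mu(q)\mathbf 1_{W_q}(v)$ is $O(T^\varepsilon)$, since $v\in W_q$ implies $q^2\mid\Delta(v)$.
* Discard the $g$ with $\operatorname{ht}(g)>Q$, using parts 1 and 2 of Lemma 7.
* Drop the condition that $v$ be generic, using part 3.

### 5.3 Replacing sums by integrals

Fix $\tau$, $q\le Q$, and $g\in\mathcal D'$ with $\operatorname{ht}(g)\le Q$. The set $U_\tau\cap W_q$ is a union of $O(q^{2d-2+\varepsilon})$ classes modulo $Mq^2$. Under the substitution $x=Tgz$, each class becomes a lattice coset of covolume $(Mq^2/T)^d$. Proposition 6 applies to it with
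$$N\asymp\frac{T}{q^2\operatorname{ht}(g)}\gg T^{1/4}.$$

Expand $f$ by (2). Up to a constant of modulus 1, the mode $a$ gives $W(z)e(C(b(z)))$, where
$$W(z)=\omega(z)f_a(\bar b(z)g_1^{\mathsf T})\mathbf 1_{1/2<|\Delta(z)|\le1},\qquad C(\beta)=T^\nu\sum_i\xi_i(\beta g_1^{\mathsf T}a_i).$$
After inserting a fixed smooth cutoff in $|\Delta|$, the weight $W$ has the form required in Proposition 6. Also $\|C\|\ll T^\nu\|\xi\|\|a\|$.

Put $\mathcal R=(T^{-1}+\|\xi\|T^{\nu-k})^\kappa$. Summed over the modes and the classes, the error in Proposition 6 is
$$\ll T^{d+\varepsilon}q^{-2}\big(q^2\operatorname{ht}(g)\big)^{k\kappa}\,\mathcal R .$$
Now $k\kappa=1/(k-1)\le\frac12$. So the sum over $q\le Q$ costs at most a logarithm, and the integral over $g$ converges by Lemma 7.

In the main term, restore the ranges $q>Q$ and $\operatorname{ht}(g)>Q$. This costs $O(T^{d-1/4+\varepsilon})$. Since $\mathcal R\ge T^{-1/6}$, we obtain
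$$\mathcal S(T)=T^d\sum_\tau\mathfrak s_\tau\int_{\mathcal D}\int_{\tilde V}\omega(z)f^\tau(Tgz)\,dz\,dg+O(T^{d+\varepsilon}\mathcal R),\tag{7}$$
where $\mathfrak s_\tau=\operatorname{dens}(U_\tau)\prod_{p\notin S}(1-\operatorname{dens}W_p)$.

### 5.4 The main term

The group $\Gamma$ permutes the sets $U_\tau$ through the action of $\mathrm{SL}_m(\mathbb Z)$ on $\tau$. Since $m\ge2$, this action is transitive on the elements of each order. So $\mathfrak s_\tau$ depends only on the order of $\tau$. Consequently
$$\Psi(L,\rho)=\sum_\tau\mathfrak s_\tau f\big(\beta,(\tau+\rho\,\xi_i\circ\beta)_i\big)$$
depends on $\beta$ only through $L=\beta\mathbb Z^m$.

For fixed $z$ and random $g\in\mathcal D$, the lattice $\bar b(z)g_1^{\mathsf T}\mathbb Z^m$ is Haar-distributed in $\mathcal X$. Also $\omega$ is scale-invariant and $\deg\Delta=\dim V$. So $|\Delta|$ pushes $\omega(z)\,dz$ forward to a constant multiple $c_*$ of Lebesgue measure. The main term in (7) is therefore
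$$c_*\int_{T^d/2}^{T^d}\int_{\mathcal X}\Psi(L,D^{1/(2m)})\,dL\,dD .$$

Sum over $T^d=X,X/2,X/4,\dots$. Bounded $T$ contribute $O(1)$. The errors are dominated by the first one, since $d-k\kappa>0$. Substituting $D=uX$ gives the formula of Theorem 1, except that $cw_t$ is replaced by
$$c(t)=c_*\sum_{\operatorname{ord}\tau=n/t}\mathfrak s_\tau .$$

To identify $c(t)$, keep only the $\tau$ of order $n/t$ in the argument above, and take $f$ to depend on $L$ alone. This gives
$$\frac1X\sum_{K\in\mathcal F(X),\ t_K=t}f(L_K)\longrightarrow c(t)\int_{\mathcal X}f\qquad(f\in C_c^\infty(\mathcal X)).$$
By the equidistribution of shapes [BH], for each $\varepsilon>0$ there is a compact subset of $\mathcal X$ that contains $L_K$ for all but $\varepsilon X$ fields, once $X$ is large. Letting $f$ increase to 1 gives $c(t)=cw_t$. This proves Theorem 1. ∎

## 6. Proofs of the corollaries

By a partition of unity on $\mathcal X$, assume that $f$ is supported above an open set that lifts to $\mathcal B$, and work on that lift. By (2),
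$$\int f\,d\mathsf P_\eta=\sum_a\gamma_a\int_0^1\!\!\int f_a(\beta)\,e\Big(u^{1/(2m)}\sum_i\eta_i(\beta a_i)\Big)\,d\beta\,du,\tag{8}$$
where $\gamma_a=\mathbb E\,e(\tau\cdot\sum_i a_i)$. The term $a=0$ is $\int f\,d\mathsf P_{\rm Haar}$.

**Proof of Corollary 2.** Let $l=1$ and $a\ne0$. Since $\mathfrak{sl}(H)\beta a=H$, the function $\beta\mapsto\eta(\beta a)$ has gradient of size $\asymp\|\eta\|\|a\|$ on compact subsets of $\mathcal B$. Its second derivatives are $O(\|\eta\|\|a\|)$.

One integration by parts bounds the inner integral in (8) by $O(\|f_a\|_{C^1}u^{-1/(2m)}\|\eta\|^{-1})$. Hence
$$\int f\,d\mathsf P_\eta=\int f\,d\mathsf P_{\rm Haar}+O_f(\|\eta\|^{-1}).\tag{9}$$
Together with Theorem 1 this proves (a).

For (b), take $k>\nu+dB$, so that the error in Theorem 1 tends to zero. Put $\eta_X=X^{1/(2m)}\xi_X$. If $\|\eta_X\|\to\infty$, then (9) gives equidistribution.

Otherwise $\eta_X$ has a convergent subsequence. Along any sequence with $\eta_X\to\eta$, we have $\mathsf P_{\eta_X}\to\mathsf P_\eta$. In each fibre, which is a torus of dimension $m\ge2$, the measure $\mathsf P_\eta$ is carried by finitely many segments or points. It is therefore singular. ∎

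**Proof of Corollary 3.** Take $\eta=X^{1/(2m)}\xi$ in (8). The variable $u^{1/(2m)}\beta$ has an absolutely continuous distribution on $\mathcal M$. By the Riemann–Lebesgue lemma, the term $a$ tends to zero unless the functional $\beta\mapsto\sum_i\xi_i(\beta a_i)$ vanishes on $\mathcal M$.

It vanishes exactly when $\sum_i a_{ij}\xi_i=0$ for every $j\le m$. These are the modes that survive averaging over $\operatorname{Hom}(L,\mathbb T_\xi)$. The series (8) converges absolutely and uniformly in $\eta$, so we may pass to the limit and apply Theorem 1. ∎

**Proof of Corollary 4.** The first statement is Theorem 1 with $\xi=0$. It remains to compute the $w_t$.

Give an étale $\mathbb Q_p$-algebra $E$ of degree $n$ the mass $|\operatorname{Aut}E|^{-1}p^{-v_p(\operatorname{disc}E)}$. We use three known facts.

* In each signature, the limiting frequency of $K\otimes\mathbb Q_p\cong E$ is proportional to the mass of $E$ [B5, B6].
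* List the ramification indices of $E$, each repeated according to its residue degree. The algebras that give a fixed partition of $n$ with $i$ parts have total mass $p^{i-n}$ [B5].
* Among totally ramified fields, mass is proportional to the measure of the set of Eisenstein polynomials that define the field [S1].

A local field with ramification index $e$ and different exponent $\mathfrak d$ has trace ideal $p^{\lfloor\mathfrak d/e\rfloor}\mathbb Z_p$. Moreover $\mathfrak d\ge e$ if and only if $p\mid e$. So $p\mid t_K$ if and only if $p$ divides every ramification index above $p$.

For $n=p\in\{3,5\}$ this means total ramification. Thus
$$w_3=\frac{3^{-2}}{1+3^{-1}+3^{-2}}=\frac1{13},\qquad w_5=\frac{5^{-4}}{1+5^{-1}+2\cdot5^{-2}+2\cdot5^{-3}+5^{-4}}=\frac1{811}.$$

For $n=4$ and $p=2$, the total mass is $1+\frac12+\frac24+\frac18=\frac{17}8$. The partitions $(2,2)$ and $(4)$ have total mass $\frac38$. So $w_2+w_4=\frac3{17}$.

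If $e=2$, then $\mathfrak d\le3$. Hence $t_K=4$ exactly when $e=4$ and $\mathfrak d\ge8$. For an Eisenstein polynomial $x^4+a_3x^3+a_2x^2+a_1x+a_0$,
$$\mathfrak d=\min\{11,\ 4v_2(a_3)+2,\ 4v_2(a_2)+5,\ 4v_2(a_1)\}.$$
So $\mathfrak d\ge8$ if and only if $4\mid a_1$ and $4\mid a_3$, which has probability $\frac14$. Therefore $w_4=\frac1{32}\big/\frac{17}8=\frac1{68}$, $w_2=\frac{11}{68}$ and $w_1=\frac{14}{17}$. ∎

## 7. Every degree

Now let $n\ge3$ be arbitrary. Let $\Phi=\Phi_0x^n+\dots+\Phi_n$ with $\Phi_0\ne0$, and let $\theta$ be the class of $x$ modulo $\Phi$. Put
$$\alpha_j=\Phi_0\theta^j+\dots+\Phi_{j-1}\theta\qquad(1\le j\le m).$$
For integral $\Phi$, the elements $1,\alpha_1,\dots,\alpha_m$ span the ring $R_\Phi$ of the corresponding binary form. Newton's identities give $\operatorname{Tr}\alpha_j=-j\Phi_j$.

Order the forms by their height $\max_i|\Phi_i|$. Bhargava, Shankar and Wang [BSW, Theorem 2] proved that $R_\Phi$ is maximal with density $\zeta(2)^{-1}\zeta(3)^{-1}$, which is the product of the local densities.

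On the space of real pairs $(\Phi,\iota:\mathbb R[x]/(\Phi)\cong A)$, define $b$ and $\bar b$ from the $\alpha_j$ as in §2. The map $b$ is analytic and homogeneous of degree 1, and its values are invertible. Let $\mathsf B$ be the law of $\bar b\,\mathbb Z^m\in\mathcal X$ for a Lebesgue-random pair of height at most 1.

**Theorem 8.** Let $(\Phi,\iota)$ run over the integral pairs of height at most $T$ for which $R_\Phi$ is the ring of integers of an $S_n$-field $K$. If $\xi_1,\dots,\xi_l$ are linearly independent over $\mathbb Q$, then as $T\to\infty$ the law of $y_\xi(K)$ tends to the measure with base $\mathsf B$ and Haar measure on the fibres. In particular, this holds for each single hyperplane $E_\xi\ne H$.

*Proof.* We first show that, for $0\ne C\in\mathcal M^*$, the Hessian of $C\circ b$ vanishes only on a null set. Otherwise, by analyticity, $C\circ b$ equals an affine function $\ell(\Phi)$ on an open set.

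The complex cover is parametrized by $\Phi_0\ne0$ and an ordered tuple of distinct roots, so it is connected. Analytic continuation gives $C(\sigma b)=\ell(\Phi)$ for all $\sigma\in S_n$. Since $\sum_\sigma\sigma=0$ on $H_{\mathbb C}$, we get $\ell=0$. The representation $H_{\mathbb C}$ is irreducible, so $S_n$ spans $\operatorname{End}(H_{\mathbb C})$. As $b$ is invertible, $C=0$, a contradiction.

Now drop the Galois condition, and require maximality only at the primes $p\le z$. By Hilbert irreducibility and [BSW], this changes a set whose upper density tends to 0 as $z\to\infty$. It therefore suffices to treat all $\Phi$ in a fixed residue class, to a modulus divisible by $n$. On such a class $\tau=(-j\Phi_j/n)_j$ is constant.

Expand a test function by (2). The mode $a=0$ is a Riemann sum that converges to the asserted limit. For $a\ne0$, the functional $C(\beta)=\sum_i\xi_i(\beta a_i)$ is nonzero, by the independence of the $\xi_i$.

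Up to a set of arbitrarily small volume, the real pairs of height at most 1 are covered by finitely many nonoverlapping closed cubes with the following property. On each cube, $\partial_h^2(C\circ b)$ is nowhere zero for some integer vector $h$.

Dilate such a cube by $T$, and split the residue class into progressions in the direction $h$. There are $O(T^n)$ of them, each of length $O(T)$. On each, the phase has second derivative of size $\asymp1/T$. By (D2) and partial summation, the cube contributes $O(T^{n+1/2})$.

So each nonzero mode contributes $o(T^{n+1})$. The expansion (2) converges uniformly on compact sets, and the theorem follows. ∎
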